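# Confluent pumping: every regular language has a factor-deleting Church–Rosser system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every regular language is a union of classes of a finite confluent rewriting system of finite index whose rules all have the form $xyz\to xz$. In particular, subword-reducing and Parikh-reducing Church–Rosser systems exist for all regular languages, which answers two open questions. The quotient monoid has no subgroups other than those of the syntactic monoid. We also show that the optimal worst-case index of a length-reducing Church–Rosser system, for an $n$-element monoid and $k$ letters, is $k^{\Theta(n\log^*(nk))}$. Over a fixed alphabet, subword-reducing systems of singly exponential index exist.

## 1. Introduction

Throughout, $\varphi:A^*\to M$ is a homomorphism to a finite monoid, $k=|A|$ is finite, and $n=|M|$. The empty word is $1$.

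A rewriting system $S\subseteq A^*\times A^*$ *respects* $\varphi$ if $\varphi(\ell)=\varphi(r)$ for each rule $\ell\to r$. Every language recognized by $\varphi$ is then a union of classes of the congruence $\equiv_S$. The *index* of $S$ is $|A^*/S|$. The system is:

- *Church–Rosser* if it is length-reducing and confluent;
- *Parikh-reducing* if it is length-reducing and no rule increases the number of occurrences of any letter;
- *subword-reducing* if each right side is a proper scattered subword of its left side.

### Previous results

Church–Rosser congruential languages were introduced by McNaughton, Narendran and Otto [MNO]. The best known results on finite Church–Rosser systems of finite index respecting $\varphi$ are the following.

1. Diekert, Kufleitner and Weil [DKW] constructed subword-reducing systems, with aperiodic quotient, when $M$ is aperiodic.
2. Diekert, Kufleitner, Reinhardt and Walter [DKRW] treated every $M$. Their system reduces one prescribed positive weight, and depends on that weight. They expressed "little hope" that the subword-reducing result could hold in general.
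3. Walter [Wa] constructed Parikh-reducing systems when all subgroups of $M$ are abelian, and also over two-letter alphabets (see [DF, §6.2]). For the index he proved a quadruple exponential upper bound in the abelian case, and an exponential lower bound for cyclic groups.

Diekert and Fleischer [DF, §7] list the existence of subword-reducing systems, and of Parikh-reducing systems, for all regular languages as open problems. I know of no later progress on either.

### New results

A *pumping rule* is a rule $xyz\to xz$ with $y\ne1$ and $\varphi(xy)=\varphi(x)$. It deletes one loop, as in the pumping lemma. Such a rule respects $\varphi$ and is subword-reducing. Hence it is Parikh-reducing and reduces all positive weights at once.

**Theorem A.** *For every $\varphi$ there is a finite confluent system $S$ of pumping rules that has finite index. Moreover, the induced homomorphism $A^*/S\to M$ is injective on every subgroup.*

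Theorem A settles both open problems, with a stricter form of rule than they ask for. It implies each existence result above, including the aperiodicity of the quotient in [DKW].

The other two theorems concern size. In both, $n,k\ge2$ and all constants are absolute. As usual, $\log^*$ is the iterated binary logarithm.

**Theorem B.** *Every $\varphi$ is respected by a finite Church–Rosser system of index $k^{O(n\log^*(nk))}$. Conversely, every Church–Rosser system respecting length modulo $n$ has index $k^{\Omega(n\log^*(nk))}$.*

**Theorem C.** *Every $\varphi$ is respected by a finite confluent subword-reducing system whose irreducible words have length $(nk)^{O(k^2)}$. Again $A^*/S\to M$ is injective on subgroups.*

Over a fixed alphabet, Theorem C gives index $2^{n^{O(1)}}$. By Theorem B this is optimal up to the degree of the polynomial. No comparable bound is claimed for the pumping systems of Theorem A.

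### Sources of the methods

The two rule shapes in Section 3 come from [DKRW]. We use them with well-separated markers, which removes the need for marker priorities and local divisors. The markers come from Krieger's marker lemma [Kr], made quantitative by the Cole–Vishkin technique [CV]. The lower bound is inspired by locality lower bounds in distributed computing [Li]. Section 5 uses an expansion in the style of Margolis and Meakin [MM], and a decomposition resembling the characteristic sequences of Kaďourek and Polák [KP]. Lemma 7 slightly extends the gluing construction of [DKW].

## 2. Conventions

We write $\mathrm{IRR}(S)$ for the set of irreducible words. In a Church–Rosser system, the normal form of a word is the unique shortest word in its class. We use Newman's lemma: a terminating, locally confluent system is confluent. We also use the Fine–Wilf theorem: a word with periods $p,p'$ and length at least $p+p'$ has period $\gcd(p,p')$.

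**Pruning.** Suppose a possibly infinite system is terminating and confluent, and its irreducible words have length at most $L$. For each reducible word of length at most $L+1$, keep one rule that applies to it. This finite subsystem has the same irreducible words. It therefore has the same normal forms and the same congruence, and is confluent.

**Periods.** For $m$ in a finite monoid $N$, let $\pi(m)$ be the least $p\ge1$ with $m^{t+p}=m^t$ for all large $t$. Then $\pi(m)\le|N|$, and the equation holds for all $t\ge|N|$. Also $\pi(xy)=\pi(yx)$. Call $m$ *aperiodic* if $\pi(m)=1$. A power $m^i$ is aperiodic exactly when $\pi(m)$ divides $i$.

We control subgroups through the following property of a system $S$ respecting $\varphi$.

> **(G)** If $\varphi(w)$ is aperiodic, then $w^{t+1}\equiv_S w^t$ for all large $t$.

Property (G) implies that $A^*/S\to M$ is injective on subgroups. Indeed, a subgroup element $g$ with idempotent image satisfies $g^{t+1}=g^t$, so it is the identity of that subgroup.

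## 3. Markers and the basic system

**Lemma 1.** *Let $X$ be an alphabet with $q\ge1$ letters, and let $D\ge2$ be a power of two. There are an integer $W$ with $2D\le W=O(D\log^*(qD))$ and a set $\Omega\subseteq X^W$ of words, called markers, such that:*

- **(M1)** *Distinct occurrences of markers in any word start at least $D$ positions apart.*
- **(M2)** *If $w$ contains no marker and $|w|\ge3W$, then removing its first $W$ and last $W$ letters leaves a word with a period less than $D$.*

*Proof.* Given $x\in X^{\mathbb Z}$, label position $i$ by the word $x[i,i+2D)$. Let $P_0$ be the set of positions whose label has no period less than $D$. Two points of $P_0$ at distance $0<d<D$ have different labels, since a common label would have period $d$.

We construct $P_0\supseteq P_1\supseteq\dots\supseteq P_{\log_2D}=P$, where distinct points of $P_s$ are at distance at least $2^s$. Given $P_s$, join two of its points if their distance is less than $2^{s+1}$. Each point has at most one neighbour on each side. The labels, read as integers, properly colour this graph with $q^{2D}$ colours.

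Recolour all points simultaneously as follows. A point takes the least bit position $e$ at which its colour differs from that of its right neighbour, or $e=0$ if it has none. Its new colour is $2e$ plus its own bit at position $e$. The new colouring is proper, and a palette of $C\ge2$ colours is replaced by one of $2\lceil\log_2C\rceil$ colours. After $\tau=O(\log^*(qD))$ rounds, at most six colours remain.

In six further rounds, one per colour, select each point of that colour that has no selected neighbour. Let $P_{s+1}$ be the resulting maximal independent set.

Since $\sum_s2^{s+1}<2D$, every point of $P_0$ is within distance $2D$ of $P$. The construction commutes with shifts, and each round at stage $s$ looks a distance less than $2^{s+1}$. Hence whether $i\in P$ depends only on the window $x[i-V,i+V)$, where $V=2D(\tau+7)$. Put $W=2V$, and let $\Omega$ consist of the windows for which the answer is yes. Every finite word extends to a bi-infinite one, so (M1) holds.

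Suppose $w=x[0,|w|)$ contains no marker. Then $P$ misses $[V,|w|-V]$, so $P_0$ misses $[W,|w|-W]$. Thus every factor of length $2D$ of the middle word $y$ has a period less than $D$.

Let $p<D$ be a period of the first such factor. It extends along $y$ one letter at a time. Indeed, suppose it holds before position $i$, and the factor of length $2D$ ending at $i$ has period $p'<D$. Then
$$y_i=y_{i-p'}=y_{i-p'-p}=y_{i-p}.$$
This proves (M2). ∎

**Proposition 2.** *Let $\psi:X^*\to N$ be a homomorphism onto a finite monoid. Take $q,D,W,\Omega$ as in Lemma 1, with $D\ge|N|$. Choose $v_m\in\psi^{-1}(m)$ for each $m\in N$. Let $U\subseteq X^*$ contain all words of length at least $D$, and assume $|u|>|v_{\psi(u)}|$ for all $u\in U$. Let $T$ consist of the following rules:*

- *marker rules $\omega u\omega'\to\omega v_{\psi(u)}\omega'$, for $\omega,\omega'\in\Omega$ and $u\in U$;*
- *power rules $\delta^{3W+\pi}\to\delta^{3W}$, for primitive $\delta$ with $|\delta|<D$ and $\pi=\pi(\psi(\delta))$.*

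*Then $T$ is Church–Rosser, respects $\psi$, and satisfies (G) for $\psi$. It has at most $(2q)^{O(W)}$ irreducible words, each of length $O(DW)$.*

If $X$ is empty, we take $T$ to be empty.

*Proof.* The rules reduce length and respect $\psi$.

*Local confluence.* Every rule preserves the first $W$ and last $W$ letters of its left side. Thus two applications commute if their left sides overlap in at most $W$ letters. For a larger overlap there are three cases.

1. *Two power rules.* By Fine–Wilf, their primitive roots are conjugate, so they have the same length $|\delta|$ and the same $\pi$. The union of the two occurrences has period $|\delta|$. Both steps remove $\pi|\delta|$ consecutive letters from this union, and so give the same word.

2. *Two marker rules.* Write the union of the occurrences as $\omega u\omega'$, with $\omega,\omega'\in\Omega$. Either step produces a word $\omega xv_my\omega'$ with $\psi(xv_my)=\psi(u)$. Here $|x|$ and $|y|$ are distances between starts of markers in the original word. By (M1), each is zero or at least $D$. So the result either equals $\omega v_{\psi(u)}\omega'$ or reduces to it in one step.

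3. *A power rule and a marker rule with left side $\omega u\omega'$.* By (M1), no power of $\delta$ contains a marker. Since the overlap exceeds $W$, the power lies inside $\omega u\omega'$. Its central factor $\delta^{W+\pi}$ therefore lies in $u$. The power step replaces $u$ by a word $u'$ with $|u'|\ge W\ge D$ and $\psi(u')=\psi(u)$. One marker step now gives $\omega v_{\psi(u)}\omega'$.

*Size.* By (M2), an irreducible word without markers is either shorter than $3W$ or of the form $pys$. Here $|p|=|s|=W$, and $y$ is a prefix of a power of a primitive word of length less than $D$. The power rules force $|y|<4WD$. There are at most $(2q)^{O(W)}$ such words.

In an irreducible word with markers, the factor spanning all marker occurrences has length less than $2W+D$. The two remaining parts are irreducible and contain no marker. Both bounds follow.

*Property (G).* Let $z\ne1$ and let $\psi(z)$ be aperiodic. Suppose first that $z^s=p\omega p'$ for some $s$ and some marker $\omega$. Then
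$$z^{t+2s}=p\,\omega\,(p'z^tp)\,\omega\,p'.$$
For large $t$, the bracketed word lies in $U$ and its image is independent of $t$. So all large powers of $z$ are equivalent.

Otherwise, (M2) and Fine–Wilf give $z=\delta^i$ with $\delta$ primitive and $|\delta|<D$. Since $\pi(\psi(\delta))$ divides $i$, the power rule gives the same conclusion. ∎

## 4. The optimal index: proof of Theorem B

**Upper bound.** Apply Proposition 2 to $\varphi:A^*\to\varphi(A^*)$, with $n\le D<2n$ and $U$ the set of words of length at least $D$. Let each $v_m$ be a shortest representative, so that $|v_m|<n$. Then prune. The index is $k^{O(W)}=k^{O(n\log^*(nk))}$.

**Lower bound.** Let $S$ be a Church–Rosser system respecting length modulo $n$, and write $\widehat w$ for the normal form of $w$. Put
$$e(w)=(|w|-|\widehat w|)/n.$$
This is an integer between $0$ and $|w|/n$, and $e(wx)\ge e(w)$. Let $b=\lfloor n/2\rfloor$, and linearly order the set $A^b$ of $Q=k^b$ *blocks*.

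For $m\ge1$, let $R(m)$ be the Ramsey number that guarantees a homogeneous set of size $6m$ when $2m$-element subsets are coloured with $(m+1)^{2m}$ colours. The Erdős–Rado bound [ER] is a tower of height $O(m)$, so $\log^*R(m)=O(m)$.

**Claim.** *Any set of $R(m)$ blocks contains $x_1<\dots<x_m$ such that $x_1\cdots x_m$ is irreducible.*

Colour $\{x_1<\dots<x_{2m}\}$ by the vector $(e(x_1\cdots x_d))_{1\le d\le2m}$, whose entries lie in $\{0,\dots,m\}$. Take a homogeneous set of size $6m$, and let $H$ consist of its smallest $4m$ elements. For $d\le2m$, all increasing products of $d$ blocks from $H$ have the same value $e_d$ of $e$.

Suppose $e_m\ge1$. Since $1\le e_m\le\dots\le e_{2m}\le m$, there is $d<2m$ with $e_d=e_{d+1}\ge1$. Take any $x_1<\dots<x_{2d}$ in $H$, and let $r_i$ be the normal form of $x_{i+1}\cdots x_{i+d}$ for $0\le i\le d$.

For $1\le i\le d$, both $r_{i-1}x_{i+d}$ and $x_ir_i$ are equivalent to $x_i\cdots x_{i+d}$. Both have the length of its normal form, because $e_d=e_{d+1}$. They are therefore equal. Chaining these equalities gives
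$$r_0x_{d+1}\cdots x_{2d}=x_1\cdots x_dr_d.$$
As $|r_0x_{d+1}|\le db-n+b\le db$, the block $x_{d+1}$ is determined by $x_1,\dots,x_d$. But $|H|\ge2d+1$, so two increasing sequences of length $2d$ can agree in their first $d$ terms and differ in the next. This contradiction shows that $e_m=0$ and proves the claim.

If $R(m)\le Q$, double counting now gives at least
$$\binom Qm\Big/\binom{R(m)}m\ \ge\ \big(Q/R(m)\big)^m$$
irreducible words. If $\log^*Q$ exceeds a suitable constant, we can choose $m=\Omega(\log^*Q)$ with $R(m)\le\sqrt Q$. The index is then at least $Q^{m/2}$. Since $b\ge n/3$ and $nk\le2Q^2$, this is $k^{\Omega(n\log^*(nk))}$.

Otherwise $\log^*(nk)$ is bounded. In that case it suffices that all $k^{n-1}$ words of length $n-1$ are irreducible. ∎

## 5. Pumping systems: proof of Theorem A

We use induction on a rank of words. At each rank we encode the words reduced so far as paths in a finite graph, and apply Proposition 2 to these paths. The freedom to choose $U$ lets us carry out each marker rule one loop at a time.

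### 5.1 Rank

Regard $M$ as an automaton with initial state $1$, in which the transition $(q,a)\in M\times A$ leads from $q$ to $q\varphi(a)$. Put
$$E(u\mid v)=\{(\varphi(up),a): a\in A,\ pa\text{ is a prefix of }v\},\qquad E(v)=E(1\mid v).$$
Thus $E(u\mid v)$ is the set of transitions used in reading $v$ after $u$. It depends only on $\varphi(u)$ and $E(v)$, and $E(uv)=E(u)\cup E(u\mid v)$. Hence $\theta(w)=(\varphi(w),E(w))$ defines a homomorphism onto a finite monoid $\widetilde M$.

Define the *rank* of $w$ by
$$\rho(w)=|\widetilde M\setminus\widetilde M\theta(w)\widetilde M|.$$
Only the empty word has rank $0$, and a factor of $w$ has rank at most $\rho(w)$.

Finite monoids are stable [RS, Appendix A]. This gives the following: if $\rho(uv)=\rho(u)$, then $\theta(uvt)=\theta(u)$ for some word $t$. Dually, if $\rho(uv)=\rho(v)$, then $\theta(tuv)=\theta(v)$ for some $t$. Consequently, for all words $p,s$,
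$$\rho(uv)=\rho(u)\ \Longrightarrow\ E(uv)=E(u)\ \text{ and }\ \rho(puv)=\rho(pu),\tag{1}$$
$$\rho(uv)=\rho(v)\ \Longrightarrow\ \rho(uvs)=\rho(vs).\tag{2}$$

**Lemma 3.** *If $\rho(x)=\rho(z)=\rho(xyzs)$, then $E(xy\mid z)=E(x\mid yzs)$.*

*Proof.* The inclusion $\subseteq$ is clear. Put $z'=zs$, so that $E(z')=E(z)$ by (1). Choose $t,t'$ with $\theta(xyz't)=\theta(x)$ and $\theta(t'xyz')=\theta(z')$. Then
$$\varphi(xyt'x)=\varphi(xyt'xyz't)=\varphi(xyz't)=\varphi(x).$$
Therefore
$$E(xy\mid z)=E(xy\mid t'xyz')\supseteq E(xyt'x\mid yz')=E(x\mid yz').\qquad∎$$

A *guarded rule of rank $i$* is a rule $\alpha\gamma y\beta\to\alpha\gamma\beta$ with
$$y\ne1,\qquad|\gamma|\ge n,\qquad\varphi(\alpha\gamma y)=\varphi(\alpha\gamma),\qquad\rho(\alpha)=\rho(\beta)=\rho(\alpha\gamma y\beta)=i.$$
It is a pumping rule. By (1) it respects $\theta$, so rewriting with it preserves rank.

**Proposition 4.** *For each $j\ge0$ there is a finite confluent system $S_j$ of guarded rules of rank at most $j$ such that:*

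- **(a)** *only finitely many irreducible words have rank at most $j$;*
- **(b)** *if $\varphi(w)$ is aperiodic and all powers of $w$ have rank at most $j$, then $w^{t+1}\equiv_{S_j}w^t$ for large $t$.*

Taking $j=|\widetilde M|$ gives Theorem A. For $j=0$, take $S_0=\emptyset$. For the rest of this section fix $j\ge1$, put $R=S_{j-1}$, and write $\widehat w$ for the $R$-normal form of $w$.

### 5.2 Atoms and links

Call a word *heavy* if its rank is at least $j$, and *light* otherwise. All left sides of $R$ are light. An *atom* is a heavy word whose proper factors are all light. Every heavy word contains an atom.

Distinct occurrences of atoms are never nested, so their first letters and their last letters appear in the same order. Let $f_0,\dots,f_r$ be the atom occurrences of a heavy word $w$, in this order. The *pieces* of $w$ are:

- its *head*, the prefix ending with $f_0$;
- its $r$ *links*, the $i$-th running from the first letter of $f_{i-1}$ to the last letter of $f_i$;
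- its *tail*, the suffix beginning with $f_r$.

We recover $w$ by gluing consecutive pieces along their common atom. Two observations will be useful.

- **(N1)** Every light factor of $w$ lies inside a piece, since it contains none of the $f_i$.
- **(N2)** If $f$ is an atom, every atom occurrence in $pfs$ lies in $pf$ or in $fs$.

**Lemma 5.**

1. *The atom occurrences of a heavy word $w$ and of $\widehat w$ correspond bijectively, in order. The atoms and pieces of $\widehat w$ are the normal forms of those of $w$. The factor from the start of one atom to just before the start of another keeps its $\varphi$-value.*
2. *Suppose $\sigma$ is $R$-irreducible and ends with an atom, and $|e|\le n$. If $\sigma e$ is a prefix of $w$, then it is a prefix of $\widehat w$.*

*Proof.* Consider one $R$-step $p\,\alpha\gamma y\beta\,s\to p\,\alpha\gamma\beta\,s$.

No atom starts at a letter of $\alpha\gamma y$. Such an atom could not lie inside the light left side. It would thus be $x\beta s_0$, with $x$ a nonempty suffix of $\alpha\gamma y$ and $s_0$ a prefix of $s$. Since $\rho(x\beta)=\rho(\beta)$, its proper factor $\beta s_0$ would be heavy by (2).

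Symmetrically, by (1), no atom ends at a letter of $\gamma y\beta$. Both statements also hold after the step, with $y$ omitted.

So in either word, each atom lies in $p\alpha$, lies in $\beta s$, or extends from $p$ into $s$. Whether a word is an atom depends only on its rank and on the ranks obtained by removing its first or its last letter. For factors extending from $p$ into $s$, the step preserves these three ranks. This gives the bijection.

Each atom or piece either misses $y$ or contains the whole left side. It is therefore unchanged or rewritten by the same rule. A factor between two atom starts either contains $\alpha\gamma y$ or is disjoint from it, so its $\varphi$-value is preserved. Iterating proves part 1, since all factors of $\widehat w$ are irreducible.

For part 2, consider such a step from a word with prefix $\sigma e$. The last letter of $\sigma$ is not in $s$, because $\sigma$ is irreducible. It is not in $\gamma y\beta$, because it ends an atom. Thus $\sigma$ is a prefix of $p\alpha$. Since $|\gamma|\ge n$, the word $\sigma e$ is a prefix of $p\alpha\gamma$ and survives the step. ∎

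### 5.3 Encoding words as paths

Let $\Gamma$ be the following directed graph. Its vertices are the $R$-irreducible atoms. Its edges are the $R$-irreducible words with exactly two atom occurrences, one a prefix and the other a suffix. An edge leads from its prefix atom to its suffix atom.

Removing the first and last letters of an edge leaves a light irreducible word. By (a) for $R$, there are therefore finitely many edges. Likewise there are finitely many irreducible heads and tails. Let $\lambda\ge1$ bound the lengths of the edges as words over $A$.

We regard paths as words over the alphabet of edges, so $|u|$ counts the edges of a path $u$. For an edge $g$, let $h(g)\in A^+$ be $g$ with its suffix atom removed, and extend $h$ to a homomorphism. For a nonempty path $u$ ending at the vertex $f$, put
$$[u]=h(u)f.$$
This is the word obtained by gluing the edges of $u$. By (N2), its links are exactly those edges. By (N1), it is $R$-irreducible, and **all its factors of length at least $\lambda$ are heavy**.

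For heavy $w$, let $\chi(w)$ be the possibly empty path formed by the links of $\widehat w$. Suppose $w$ begins with the atom $f$, and $w=w_0f'$ with $f'$ an atom. Then (N2) and Lemma 5 give
$$\chi(pws)=\chi(pf)\,\chi(w)\,\chi(f's),\qquad\varphi(h(\chi(w)))=\varphi(w_0).\tag{3}$$
Moreover, $pws$ has the head of $pf$ and the tail of $f's$.

Let $X$ be the set of edges of rank exactly $j$. If $\rho(w)=j$, then $\chi(w)\in X^*$. Conversely, every path $u\in X^+$ has $\rho([u])=j$. Indeed, an edge $fx\in X$ starting at $f$ satisfies $\rho(fx)=\rho(f)$, so by (1) gluing it on does not raise the rank.

### 5.4 A marker system on paths

Define a congruence of finite index on $X^*$. The empty word is alone in its class. Two nonempty words are equivalent if:

- both are paths, or neither is;
- their truncations to the first $2\lambda$ edges agree;
- their last edges end at the same vertex;
- they have the same image under $\varphi\circ h$.

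Let $\psi:X^*\to N$ be the quotient map. On large powers of a word, the first three items are constant. Hence $\psi(z)$ is aperiodic whenever $\varphi(h(z))$ is.

Call a class $m$ *long* if it contains a path $u$ with $|u|\ge3\lambda$. For any such $u$ we can write
$$[u]=\sigma xf,\qquad|x|\ge|u|-3\lambda,$$
where $\sigma$ is the word glued from the first $2\lambda$ edges and $f$ is the final vertex. The words $\sigma,f$ and the element $\varphi(\sigma x)=\varphi(h(u))$ depend only on $m$.

Write $\sigma=\sigma_0\sigma_1$ with $|\sigma_0|=\lambda$, so that $|\sigma_1|\ge\lambda$. Put $F=E(\sigma_0\mid\sigma_1)$, which also depends only on $m$. Applying Lemma 3 to $[u]$ gives first $F=E(\sigma_0\mid\sigma_1xf)$, and then
$$E(\sigma e\mid z)=F\quad\text{whenever $ez$ is a prefix of $x$ and $|z|=\lambda$.}\tag{4}$$

Call $x'\in A^*$ *admissible for $m$* if $\varphi(\sigma x')=\varphi(\sigma x)$ and $E(\sigma\mid x')\subseteq F$. This notion depends only on $m$, and $x$ itself is admissible. For every admissible $x'$,
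$$u'=\chi(\sigma x'f)\ \text{ is a path in the class }m,\quad\text{and}\quad[u']=\widehat{\sigma x'f}.\tag{5}$$
To see this, note that $F\subseteq E(\sigma)$, so $\theta(\sigma x')=\theta(\sigma x)$. Thus $\sigma x'f$ has rank $j$, and $u'\in X^*$. The first $2\lambda$ links of $\sigma x'f$ are already irreducible. So are its head and tail, which are atoms. Lemma 5(1) and (3) now give (5).

For each long class $m$, fix a shortest admissible word $c_m$. Its run from $\varphi(\sigma)$ repeats no state, so $|c_m|<n$. Put
$$v_m=\chi(\sigma c_mf).$$
For every other class, choose any representative $v_m$.

For $u$ in a long class $m$, let $i(u)$ be the length of the longest prefix $e$ of $c_m$ such that $\sigma e$ is a prefix of $[u]$. For all other words put $i(u)=0$. Choose a power of two $D\ge|N|$ with
$$D>2\lambda n+\max\{4\lambda+n,\ \max_m|v_m|\},$$
and define
$$U=\{u\in X^*:\ |u|+2\lambda\,i(u)\ge D\}.$$
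Every $u\in U$ is longer than $4\lambda+n$ and longer than every $v_m$. Thus Proposition 2 applies. Let $T$ be the resulting system, pruned to be finite. Its marker length $W$ exceeds both $n$ and $\lambda$.

**Lemma 6.** *Let $u\in U$ be a path, let $m=\psi(u)$, and write $[u]=\sigma xf$ as above. There is a factorization $x=eyx_2$ with $y\ne1$ and $\varphi(\sigma ey)=\varphi(\sigma e)$, such that $u'=\chi(\sigma ex_2f)$ lies in the class $m$ and in $U\cup\{v_m\}$.*

*Proof.* We have $|x|>\lambda+n$. Let $e$ be the prefix of $c_m$ of length $i(u)$. It is also a prefix of $x$.

If $e=c_m$, let $y$ be the rest of $x$ and let $x_2=1$. Then $\varphi(\sigma ey)=\varphi(\sigma e)$ and $u'=v_m$.

Otherwise, let $a$ be the letter following $e$ in $c_m$. The transition $(\varphi(\sigma e),a)$ belongs to $F$. By (4), it is used within the next $\lambda$ letters of $x$. Hence $x=eyx_2$, where $|y|<\lambda$, $\varphi(\sigma ey)=\varphi(\sigma e)$, and $x_2$ begins with $a$. Maximality of $e$ gives $y\ne1$.

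Deleting a loop adds no transitions, so $ex_2$ is admissible and (5) applies. By Lemma 5(2), $[u']$ begins with $\sigma ea$. Thus $i(u')\ge i(u)+1$.

The atoms of $[u]$ have distinct starts and length at most $\lambda$, so at most $2\lambda$ of them meet $y$. All the others survive the deletion. By Lemma 5(1), $|u'|\ge|u|-2\lambda$. Therefore $u'\in U$. ∎

### 5.5 Completing the induction

For each rule of $T$ whose left side $\ell$ is a path, we define a guarded rule $[\ell]\to w_\ell$ of rank $j$ such that
$$w_\ell\text{ begins and ends with the same atoms as }[\ell],\qquad\chi(w_\ell)\equiv_T\ell.\tag{6}$$

*Marker rules.* Let $\ell=\omega u\omega'$. In the factor $[u]$ of $[\ell]$, delete the word $y$ given by Lemma 6. By (3),
$$\chi(w_\ell)=\omega u'\omega'\equiv_T\omega v_{\psi(u)}\omega'\equiv_T\ell.$$
To see that the rule is guarded, let $\alpha$ be the first atom of $[\ell]$, let $\gamma$ be the rest of the word before $y$, and let $\beta$ be the word after $y$. The word $[\omega]$ is a prefix of $\alpha\gamma$, so $|\gamma|\ge W\ge n$. The word $\beta$ contains the atom $f$, so it has rank $j$.

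*Power rules.* Let $\ell=\delta^{3W+\pi}$. Then $\delta$ is a closed path at some vertex $f$. With $d=h(\delta)$, take the rule
$$d^{3W+\pi}f\to d^{3W}f=[\delta^{3W}].$$
We have $\varphi(d^{3W+\pi})=\varphi(d^{3W})$, because $\psi$ determines $\varphi\circ h$. The rule is guarded with $\alpha=d^W$, $\gamma=d^{2W}$, $y=d^\pi$ and $\beta=f$.

Let $S_j$ consist of $R$ and these finitely many rules.

**Confluence.** Regard $T$ as a system over all edges of $\Gamma$. It remains Church–Rosser, since it acts separately on the maximal factors over $X$. For light $w$, put $I(w)=\widehat w$. For heavy $w$, put
$$I(w)=\big(\text{head of }\widehat w,\ \ T\text{-normal form of }\chi(w),\ \ \text{tail of }\widehat w\big).$$
The rules of $R$ preserve $I$. The new rules preserve it by Lemma 5(1), (3) and (6).

Let $w$ be heavy and $S_j$-irreducible. Then $w=\widehat w$. Also $\chi(w)$ is $T$-irreducible: a left side $\ell$ occurring in it would be a path, and $[\ell]$ would occur in $w$. So $I(w)$ lists the pieces of $w$, and determines $w$. A light irreducible word is determined by $I$ as well.

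Every class therefore contains exactly one irreducible word. Thus $S_j$ is confluent, and $w\equiv_{S_j}w'$ if and only if $I(w)=I(w')$.

**Property (a).** Light words are covered by induction. An irreducible word of rank $j$ is determined by an irreducible head, an irreducible tail, and a $T$-irreducible word in $X^*$. There are finitely many of each.

**Property (b).** Let $w$ be as in (b). If all its powers are light, use induction. Otherwise $w^s=pfp'$ for some $s$ and some atom $f$. Let $\widetilde w$ be the conjugate of $w$ with $wp=p\widetilde w$. Then $w^{s+t}=p\widetilde w^{\,t}fp'$, and $\widetilde w^{\,t}f$ begins and ends with $f$. By (3),
$$\chi(w^{s+t})=\chi(pf)\,z^t\,\chi(fp'),\qquad z=\chi(\widetilde wf)\in X^*.$$
The head and tail do not depend on $t$. The element $\varphi(h(z))=\varphi(\widetilde w)$ is aperiodic, and hence so is $\psi(z)$. By Proposition 2, $z^{t+1}\equiv_Tz^t$ for large $t$. So $I(w^{s+t})$ is eventually constant.

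This proves Proposition 4 and Theorem A. ∎

## 6. Small subword-reducing systems: proof of Theorem C

This section is independent of Section 5.

A *code* is a finite set $X\subseteq A^+$ that freely generates $X^*$. We treat it as an alphabet. Call a system over $X$ *good* if it is confluent, has finite index, respects $\varphi$, satisfies (G) on $X^*$, and is subword-reducing when its rules are read over $A$. For a good system $S$, let $L(S)$ be the greatest $A$-length of a word in $\mathrm{IRR}(S)\subseteq X^*$.

**Lemma 7.** *Let $X=Y\sqcup Z$ be a code and let $R$ be good over $Y$. Then $K=\mathrm{IRR}(R)Z$ is a code. If $T$ is good over $K$, then*
$$S=R\cup\{z\ell\to zr:\ z\in Z,\ (\ell\to r)\in T\}$$
*is good over $X$, and*
$$\mathrm{IRR}(S)\subseteq\mathrm{IRR}(R)\ \cup\ K\cdot\mathrm{IRR}(T)\cdot\mathrm{IRR}(R).$$

*Proof.* The set $K$ is a finite prefix code over $X$, and hence a code over $A$. The system $S$ respects $\varphi$ and is subword-reducing over $A$.

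Write $\widehat u$ for $R$-normal forms and $\mathrm{nf}_T$ for $T$-normal forms. Put $J(w)=\widehat w$ for $w\in Y^*$. Any other word is uniquely of the form $w=u_0z_0\cdots u_tz_tu_{t+1}$, with $u_i\in Y^*$ and $z_i\in Z$. Put
$$J(w)=\widehat u_0z_0\cdot\mathrm{nf}_T(\widehat u_1z_1\cdots\widehat u_tz_t)\cdot\widehat u_{t+1}.$$

Every $K$-letter of the middle word is preceded by a letter of $Z$, so $w$ reduces to $J(w)$. An $R$-step changes no $\widehat u_i$, and any other step acts as a $T$-step on the middle word. Thus $J$ is invariant under $S$. This proves confluence and the stated inclusion.

For (G), words in $Y^*$ are covered by $R$. Let $w\notin Y^*$ have aperiodic image, and write $w=w_1w_2$ with $w_1\in X^*Z$ and $w_2\in Y^*$. Then $w_2w_1$ reduces by $R$ to some $\kappa\in K^*$ with aperiodic image. We have $w^{t+1}\equiv_Sw_1\kappa^tw_2$, and this class is eventually constant by (G) for $T$. ∎

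We need one estimate. Suppose $P\ge1$, and a function $g$ on the nonempty subsets of $A$ satisfies $g(B)\le P\big(1+\sum_{\emptyset\ne C\subsetneq B}g(C)\big)$. Then
$$g(B)\le(Pk)^k.\tag{7}$$
Indeed, expanding the recurrence gives one term $P^r$ for each chain $B=C_1\supsetneq\dots\supsetneq C_r\ne\emptyset$. We have $r\le k$. There are at most $k^k$ chains, since a chain is determined by the last index at which each letter occurs.

**Construction.** List the nonempty subsets of $A$ as $B_1,\dots,B_s$ in order of nondecreasing size, where $s=2^k-1$. The *content* of a word is the set of letters of $A$ occurring in it. Let $D$ be the least power of two exceeding $(nk)^k$.

Start with $X_1=A$. Given $X_i$, let $Y_i$ consist of its words of content $B_i$. We will construct a good system $R_i$ over $Y_i$, and put
$$X_{i+1}=\mathrm{IRR}(R_i)\,(X_i\setminus Y_i).$$
By induction, every word of $X_i$ has content $B_j$ for some $j\ge i$. Hence $X_{s+1}=\emptyset$.

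For $m\in\varphi(Y_i^+)$, choose a representative $v_{i,m}\in Y_i^+$ of least $A$-length. Let $\mu_i$ be the greatest of these lengths, or $0$ if $Y_i$ is empty. We show below that $\mu_i<D$.

Let $R_i$ be given by Proposition 2 for the restriction of $\varphi$ to $Y_i^*$, with these representatives and with $U$ the set of words having at least $D$ letters from $Y_i$. If the identity is not in $\varphi(Y_i^+)$, represent it by the empty word; no rule uses it.

A word in $U$ is a product of at least $D$ words of content $B_i$. It therefore contains every word over $B_i$ of length less than $D$ as a proper subword. So $R_i$ is good. Its right sides are nonempty, so each $v_{i,m}$ is irreducible by minimality.

**The bound on $\mu_i$.** Assume $R_1,\dots,R_{i-1}$ have been constructed. The set $X_i$ consists of the words
$$u_{i-1}\cdots u_1a\qquad(a\in A,\ u_j\in\mathrm{IRR}(R_j))\tag{8}$$
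such that, for each $j<i$, the content of $u_{j-1}\cdots u_1a$ differs from $B_j$.

A nonempty $u_j$ has content $B_j$. In a word of $Y_i$, it can therefore occur only if $B_j\subsetneq B_i$. Replacing every nonempty $u_j$ by $v_{j,\varphi(u_j)}$ gives another word of $Y_i$ with the same image.

Every element of $\varphi(Y_i^+)$ is a product of at most $n$ elements of $\varphi(Y_i)$. Hence
$$\mu_i\le n\Big(1+\sum_{B_j\subsetneq B_i}\mu_j\Big).$$
Applying (7) to the subsets of $B_i$ gives $\mu_i\le(nk)^k<D$, as required.

**Size.** Put $q_i=\max(|X_i|,D)$, so that $q_1=D$. Proposition 2 gives the crude bound $q_{i+1}\le q_i^{O(q_i^2)}$. Hence $\log^*q_{i+1}\le\log^*q_i+O(1)$. Since $s<D$, we have $\log^*q_i=O(D)$ for all $i$.

All marker lengths are therefore $O(D^2)$, and an $R_i$-irreducible word has at most $P=O(D^3)$ letters from $Y_i$. By (8),
$$L(R_i)\le P\Big(1+\sum_{B_j\subsetneq B_i}L(R_j)\Big).$$
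So $L(R_i)\le\Lambda:=(Pk)^k$ by (7), and every word of every $X_i$ has $A$-length at most $1+s\Lambda$.

Start with the empty system over $X_{s+1}$ and apply Lemma 7 for $i=s,\dots,1$. Each application increases $L$ by at most $(s+2)\Lambda$. The result is a good system $S$ over $A$ with
$$L(S)\le s(s+2)\Lambda\le4^k\Lambda=(nk)^{O(k^2)}.$$
Pruning makes it finite. This proves Theorem C. ∎
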